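\documentclass{article}
\usepackage{amsfonts, amsmath, amsthm, hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\eps}{\varepsilon}

\title{Spectra of Joins of Arbitrary Graphs and a Sharp Bound on the Minimum Number of Distinct Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abiad et al.\ bounded the minimum number of distinct eigenvalues of the join of two connected graphs. We remove the connectivity hypothesis and prescribe the whole spectrum: given the orders of the components of two graphs, we determine exactly which spectra their join is guaranteed to allow. This yields an explicit bound on the minimum number of distinct eigenvalues of every join. When the larger graph is a union of paths, the bound is the exact value, unless that value is two. We also solve the inverse eigenvalue problem for complete bipartite graphs, for joins of two unions of paths, and for the join of a path with any smaller graph.
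\end{abstract}

\section{Introduction}

For a simple graph $G$ with $|G|\ge1$ vertices, $S(G)$ is the set of real symmetric matrices indexed by the vertices whose nonzero off-diagonal entries occur exactly at the edges. We write $\sigma(X)$ for the spectrum of a matrix $X$, regarded as a multiset, $m_X(\lambda)$ for the multiplicity of $\lambda$ in it, and $q(X)$ for the number of its distinct elements. A multiset is \emph{realizable} for $G$ if it equals $\sigma(X)$ for some $X\in S(G)$. Describing the realizable multisets is the inverse eigenvalue problem for $G$, which has been solved for few infinite families of graphs (see~\cite{HLS}). A much studied part of the problem is to find
\[ q(G)=\min\{q(X):X\in S(G)\}.\]

An \emph{$r$-bordering} of a symmetric matrix $A$ is a symmetric matrix $X$ obtained from $A$ by adding $r$ rows and columns. By Cauchy's interlacing inequalities, it satisfies $m_A(\lambda)\ge m_X(\lambda)-r$. We denote principal submatrices by $X[S]$, and put $[t]=\{1,\dots,t\}$ and $x_+=\max\{x,0\}$. A matrix or vector without zero entries is \emph{nowhere zero}. The \emph{join} $G\vee H$ consists of disjoint copies of $G$ and $H$ and all edges between them. A \emph{union of paths} is a graph whose components are paths $P_r$ with $r\ge1$. Recall that matrices in $S(P_r)$ have only simple eigenvalues.

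Let $n=|G|\le|H|=m$, and suppose first that both graphs are connected. Monfared and Shader~\cite{MS} proved that $q(G\vee H)=2$ if $m=n$, and Levene, Oblak and \v Smigoc~\cite{LOSpaths} extended this to $m\le n+2$. For all $m\ge2$, Abiad et al.~\cite[Theorem~2.2 and Corollary~2.3]{Abiad} proved that
\begin{equation}\label{eq:old}
q(G\vee H)\le\left\lceil\frac{n+m}{n+1}\right\rceil,
\end{equation}
with equality if $H=P_m$. Work on disconnected graphs has concentrated on the question of whether $q(G\vee H)=2$, and on unions of complete graphs~\cite{LOSorth,LOSpaths,LOSjoins}. For the complete bipartite graph $K_{n,m}$, the value of $q$ was found in~\cite{Ahmadi} and the spectra of matrices with zero diagonal in~\cite{hollow}. Ahn et al.~\cite{Ahn} showed that for $n\ge3$, realizability for $K_{n,m}$ does not depend on the ordered multiplicities alone.

We treat arbitrary graphs and arbitrary spectra. Our main result, Theorem~\ref{thm:main}, gives conditions on a multiset with at least three distinct elements, in terms of the orders of the components of $G$ and $H$. They are sufficient for realizability for $G\vee H$, and they are necessary when $G$ and $H$ are unions of paths. Thus no further such spectrum can be guaranteed from the orders of the components. As a consequence, if $H_1,\dots,H_\ell$ are the components of $H$ and $t\ge3$, then $q(G\vee H)\le t$ whenever
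\begin{equation}\label{eq:new}
\sum_{j=1}^{\ell}(|H_j|-t)_+ +\min\bigl\{2,\ |\{j:|H_j|\le t\}|\bigr\}\le (t-1)n .
\end{equation}
If $H$ is a union of paths, then the converse holds for every graph $G$ of order $n\le m$ (Theorem~\ref{thm:q}). In particular, \eqref{eq:old} is true for all graphs as soon as its right-hand side is at least $3$.

The proof of~\eqref{eq:old} in~\cite{Abiad} starts from a direct sum of bordered diagonal matrices, and uses the connectivity of $G$ and $H$ to fill in the edges between them. We start from such sums too, but we first merge the summands by an isospectral perturbation that keeps selected diagonal entries fixed. Section~\ref{sec:general} reduces the problem to matrices with two diagonal blocks and derives the necessary conditions. Section~\ref{sec:merge} develops the merging operation, and Section~\ref{sec:main} proves the main theorem. The applications are in Section~\ref{sec:appl}, and Section~\ref{sec:lim} records what our results do not decide.

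\section{General graphs and unions of paths}\label{sec:general}

Throughout, $G$ has $n$ vertices and components $G_1,\dots,G_k$, of which $k'$ have at least two vertices. Likewise, $H$ has $m$ vertices and components $H_1,\dots,H_\ell$, of which $\ell'$ have at least two vertices. We assume $n\le m$ only where we say so. The candidate spectrum is
\[\sigma=\{\lambda_1^{(s_1)},\dots,\lambda_t^{(s_t)}\},\qquad \lambda_1<\dots<\lambda_t,\qquad s_i\ge1,\qquad s_1+\dots+s_t=n+m.\]
The indices of our symmetric matrices are split into two \emph{sides} $U$ and $V$, and we write
\begin{equation}\label{eq:block}
X=(x_{uv})=\begin{pmatrix}C&B^T\\B&A\end{pmatrix},\qquad C=X[U],\quad A=X[V].
\end{equation}
For $X\in S(G\vee H)$, the sides $U$ and $V$ are the vertex sets of $G$ and $H$.

\subsection{Generic realizability}

We rely on the following theorem of Levene, Oblak and \v Smigoc.

\begin{theorem}[{\cite[Theorem~2.5]{LOSpaths}}]\label{thm:generic}
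Let $F$ be a connected graph, $D$ a diagonal matrix of order $|F|$ with distinct diagonal entries, and $\mathcal Y$ a finite set of nonzero vectors in $\mathbb R^{|F|}$. There is an orthogonal matrix $Q$ such that $QDQ^T\in S(F)$ and $Q\mathbf y$ is nowhere zero for every $\mathbf y\in\mathcal Y$.
\end{theorem}

The next lemma isolates the way in which such results are applied in~\cite{LOSorth,Abiad}.

\begin{lemma}\label{lem:transfer}
Let $X$ be as in~\eqref{eq:block}, with $C$ and $A$ diagonal of orders $n$ and $m$. Suppose that $\sigma(C)$ is partitioned into $\Gamma_1,\dots,\Gamma_k$ and $\sigma(A)$ into $\Delta_1,\dots,\Delta_\ell$, where $|\Gamma_a|=|G_a|$, $|\Delta_j|=|H_j|$, and no part contains a repeated value. Suppose also that for all $a$ and $j$ there are $u\in U$ and $v\in V$ such that $x_{uv}\ne0$, the value $x_{uu}$ occurs in $\Gamma_a$, and the value $x_{vv}$ occurs in $\Delta_j$. Then $\sigma(X)$ is realizable for $G\vee H$.
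\end{lemma}

\begin{proof}
Divide $B$ into blocks according to the eigenspaces of $C$ and $A$. Conjugating by generic rotations of these eigenspaces preserves $C$ and $A$, and makes each nonzero block nowhere zero. After a permutation we then have $C=\bigoplus_a C_a$ and $A=\bigoplus_j A_j$, where $\sigma(C_a)=\Gamma_a$ and $\sigma(A_j)=\Delta_j$, and each of the corresponding blocks $B_{ja}$ of $B$ is nonzero.

Apply Theorem~\ref{thm:generic} to $H_j$, $A_j$ and the nonzero columns of $B_{j1},\dots,B_{jk}$. We obtain an orthogonal $Q_j$ such that $Q_jA_jQ_j^T\in S(H_j)$ and no matrix $Q_jB_{ja}$ has a zero row. Next apply it to $G_a$, $C_a$ and the rows of $Q_1B_{1a},\dots,Q_\ell B_{\ell a}$. We obtain an orthogonal $W_a$ such that $W_aC_aW_a^T\in S(G_a)$ and every $Q_jB_{ja}W_a^T$ is nowhere zero. Conjugation by $\bigoplus_aW_a\oplus\bigoplus_jQ_j$ gives a matrix in $S(G\vee H)$.
\end{proof}

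The case $t=2$ is essentially known. The following is the criterion of compatible $0$-$1$ multiplicity matrices from~\cite{LOSorth,LOSpaths}, with the two multiplicities recorded.

\begin{proposition}\label{prop:two}
Let $t=2$. Suppose there are sets $\Lambda'_a,\Lambda_j\subseteq\{1,2\}$, for $a\in[k]$ and $j\in[\ell]$, and a finite list of products $I_\nu\times J_\nu$ with $|I_\nu|=|J_\nu|$ and with union $[k]\times[\ell]$, such that
\begin{gather*}
|G_a|=|\{\nu:a\in I_\nu\}|+|\Lambda'_a|,\qquad |H_j|=|\{\nu:j\in J_\nu\}|+|\Lambda_j|,\\
s_i=\sum_\nu|I_\nu|+|\{a:i\in\Lambda'_a\}|+|\{j:i\in\Lambda_j\}|
\end{gather*}
for all $a,j,i$. Then $\sigma$ is realizable for $G\vee H$. The converse holds if $G$ and $H$ are unions of paths.
\end{proposition}

\begin{proof}
We may assume $\lambda_1=-1$ and $\lambda_2=1$. Choose distinct $\gamma_\nu\in(-1,1)$, and for each $\nu$ take $|I_\nu|$ copies of a symmetric orthogonal $2\times2$ matrix with diagonal $(\gamma_\nu,-\gamma_\nu)$, the first index lying in $U$ and the second in $V$. To their direct sum append diagonal entries $\pm1$ as specified by the sets $\Lambda'_a$ and $\Lambda_j$. Lemma~\ref{lem:transfer} applies with
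\[\Gamma_a=\{\gamma_\nu:a\in I_\nu\}\cup\{\lambda_i:i\in\Lambda'_a\},\qquad \Delta_j=\{-\gamma_\nu:j\in J_\nu\}\cup\{\lambda_i:i\in\Lambda_j\}.\]

Conversely, let $X\in S(G\vee H)$ have spectrum $\sigma$. From $X^2=I$ we get $B^TB=I-C^2$, $BB^T=I-A^2$ and $AB=-BC$. Hence the eigenvalues of $C$ and $A$ lie in $[-1,1]$, their $\pm1$-eigenspaces are annihilated by $B$ and $B^T$ respectively, and $B$ maps $\ker(C-\gamma I)$ bijectively onto $\ker(A+\gamma I)$ when $|\gamma|<1$. Let $\gamma_\nu$ run through the distinct eigenvalues of $C$ in $(-1,1)$, and define $I_\nu,J_\nu,\Lambda'_a,\Lambda_j$ by the last display, with $\Gamma_a=\sigma(X[G_a])$ and $\Delta_j=\sigma(X[H_j])$. These spectra are simple, so $|I_\nu|=|J_\nu|$ and the formulas for $|G_a|$ and $|H_j|$ hold. If a pair $(a,j)$ lay in no product, the block of $B$ between $G_a$ and $H_j$ would vanish. Finally, $X$ has trace zero on the invariant subspace $\ker(C-\gamma_\nu I)\oplus\ker(A+\gamma_\nu I)$, which gives the formula for $s_i$.
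\end{proof}

\subsection{A condition on the multiplicities}

We say that $\sigma$ \emph{fits} $H$ if there are sets $R\subseteq\{2,\dots,t-1\}$ and $\Lambda_1,\dots,\Lambda_\ell\subseteq[t]$ such that:
\begin{itemize}
\item[(F1)] each $i\in[t]$ lies in at least $s_i-n$ of the sets $\Lambda_j$, and in at least $s_i-n+2$ of them if $i\in R$;
\item[(F2)] $|\Lambda_j|\le|H_j|$ for every $j$, and the inequality is strict if $\Lambda_j\cap R=\emptyset$;
\item[(F3)] if $n=1$, then $R$ contains no two consecutive integers.
\end{itemize}
Exchanging the roles of $G$ and $H$, and hence of $n$ and $m$, defines when $\sigma$ fits $G$. We denote the sets in that definition by $R'$ and $\Lambda'_a$. For $n=1$, conditions of this kind are familiar from generalized stars~\cite{JLS}.

\begin{proposition}\label{prop:fits}
If $G$ is any graph, $H$ is a union of paths and $\sigma$ is realizable for $G\vee H$, then $\sigma$ fits $H$.
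\end{proposition}

\begin{proof}
Let $X\in S(G\vee H)$ have spectrum $\sigma$. Put $N_i=\ker(A-\lambda_iI)$ and $r_i=\dim B^TN_i$, and let
\[R=\{i:r_i>0\},\qquad \Lambda_j=\{i:\lambda_i\in\sigma(X[H_j])\}.\]
Then $i$ lies in exactly $\dim N_i$ of the sets $\Lambda_j$. If $i\in\{1,t\}$ and $0\ne\mathbf y\in N_i$, then $(0,\mathbf y)$ attains an extreme value of the Rayleigh quotient of $X$. It is therefore an eigenvector, and $B^T\mathbf y=0$. Thus $1,t\notin R$.

If $(\mathbf x,\mathbf y)\in\ker(X-\lambda_iI)$, then $B\mathbf x=-(A-\lambda_iI)\mathbf y$ is orthogonal to $N_i$. So $\mathbf x$ lies in $(B^TN_i)^\perp$, which has dimension $n-r_i$. If moreover $\mathbf x=0$, then $\mathbf y$ lies in $N_i\cap\ker B^T$, which has dimension $\dim N_i-r_i$. Hence $s_i\le n+\dim N_i-2r_i$, which gives (F1).

Clearly $|\Lambda_j|\le|H_j|$. If equality held and $\Lambda_j\cap R=\emptyset$, then $B^T$ would annihilate a basis of the vectors supported on $H_j$. As $B$ is nowhere zero, (F2) follows.

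Finally, let $n=1$, and let $\Pi_\mu$ be the spectral projections of $A$. Then
\[\det(zI-X)=\varphi(z)\det(zI-A),\qquad\text{where}\quad \varphi(z)=z-C-\sum_\mu\frac{\|\Pi_\mu B\|^2}{z-\mu}.\]
Each $\lambda_i$ with $i\in R$ is a pole of $\varphi$. Strictly between any two poles there is a zero of $\varphi$, and it is an eigenvalue of $X$. This proves (F3).
\end{proof}

\subsection{A condition on the eigenvalues}

There is one situation in which the values $\lambda_i$ matter. Call $\sigma$ \emph{critical} if
\[t\ge3,\qquad s_1=1,\qquad s_2>\max\{n+\ell',\,m+k'\}.\]
In this case put $s'_i=s_i$ for $3\le i<t$, and $s'_t=s_t-1$. We say that integers $e_3,\dots,e_t$ \emph{pack into} $H$ if there are subsets $\Lambda_j$ of $\{3,\dots,t\}$ with $|\Lambda_j|<|H_j|$, for $j\in[\ell]$, such that each $i$ lies in at least $e_i$ of them. Packing into $G$ is defined likewise. Call $\sigma$ \emph{balanced} if it is not critical, or if it is critical and satisfies one of the following:
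\begin{itemize}
\item[(B1)] $\lambda_1+\lambda_t>2\lambda_2$;
\item[(B2)] $\lambda_1+\lambda_t=2\lambda_2$ and $s_2\ge k+\ell-2$, the numbers $s'_i-(n-k)$ pack into $H$, and the numbers $s'_i-(m-\ell)$ pack into $G$.
\end{itemize}

\begin{proposition}\label{prop:balanced}
If $G$ and $H$ are unions of paths and $\sigma$ is realizable for $G\vee H$, then $\sigma$ and $-\sigma$ are balanced.
\end{proposition}

\begin{proof}
As $-\sigma$ is also realizable, it suffices to consider $\sigma$. We may assume that $\sigma$ is critical and $\lambda_2=0$. Let $X\in S(G\vee H)$ have spectrum $\sigma$, so that $X$ has exactly one negative eigenvalue. Since $m_C(0)\ge s_2-m>k'$, some isolated vertex $u$ of $G$ has $x_{uu}=0$. Similarly, some isolated vertex $v$ of $H$ has $x_{vv}=0$.

Suppose that $\mathbf y^TX\mathbf y<0$ for a vector $\mathbf y$ supported on $G$, and let $W$ have columns $\mathbf y,\mathbf e_u,\mathbf e_v$. Since $\mathbf y^TX\mathbf e_u=x_{uu}=0$, the matrix $W^TXW$ has determinant $-x_{uv}^2\,\mathbf y^TX\mathbf y>0$. It also has a negative diagonal entry, so it has two negative eigenvalues, which is impossible. Thus $C$ is positive semidefinite, and by symmetry so is $A$.

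Let $\mathbf p=(\mathbf p_G,\mathbf p_H)$ be a unit eigenvector of $X$ for $\lambda_1$, and let $\bar{\mathbf p}=(\mathbf p_G,-\mathbf p_H)$. Then
\[\lambda_1+\lambda_t\ge \mathbf p^TX\mathbf p+\bar{\mathbf p}^TX\bar{\mathbf p}=2\,\mathbf p_G^TC\mathbf p_G+2\,\mathbf p_H^TA\mathbf p_H\ge0.\]
Suppose that (B1) fails. Then equality holds throughout, so $C\mathbf p_G=0$, $A\mathbf p_H=0$ and $X\bar{\mathbf p}=\lambda_t\bar{\mathbf p}$. The matrix
\[X'=X+\lambda_t(\mathbf p\mathbf p^T-\bar{\mathbf p}\bar{\mathbf p}^T)\]
has spectrum $\{0^{(s_2+2)},\lambda_3^{(s'_3)},\dots,\lambda_t^{(s'_t)}\}$ and diagonal blocks $C$ and $A$. It is positive semidefinite with $x'_{uu}=0$, so its row $u$ vanishes. Hence $x_{uv'}=-2\lambda_tp_up_{v'}$ for every vertex $v'$ of $H$, and $\mathbf p_H$ is nowhere zero. By symmetry, so is $\mathbf p_G$. It follows that every $X[G_a]$ and every $X[H_j]$ has nullity exactly one.

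Being positive semidefinite, $X'$ annihilates $\ker C\oplus\ker A$. Therefore $s_2+2\ge k+\ell$. The restriction of $X'$ to $\ran C\oplus\ran A$ is an $(n-k)$-bordering of the restriction of $A$ to $\ran A$, so $m_A(\lambda_i)\ge s'_i-(n-k)$ for $i\ge3$. The sets $\{i\ge3:\lambda_i\in\sigma(X[H_j])\}$ now give the packing into $H$. The packing into $G$ follows in the same way, so (B2) holds.
\end{proof}

\section{Merging bordered matrices}\label{sec:merge}

We call a matrix~\eqref{eq:block} a \emph{piece} if both sides are nonempty, $B$ is nowhere zero, and each of $C$ and $A$ is diagonal with distinct diagonal entries. The basic examples come from the classical converse of the interlacing inequalities (see~\cite{BG}). If
\[\theta_0<\mu_1<\theta_1<\dots<\mu_r<\theta_r,\]
then $\diag(\mu_1,\dots,\mu_r)$ has a $1$-bordering with eigenvalues $\theta_0,\dots,\theta_r$ in which all new off-diagonal entries are nonzero. We call this matrix a \emph{star} with \emph{leaves} $\mu_1,\dots,\mu_r$. Its \emph{center} is the new diagonal entry, which equals $\sum_i\theta_i-\sum_i\mu_i$. For $r\ge1$, a star is a piece once its center is put on one side and its leaves on the other.

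A \emph{position} is an unordered pair $uv$ of indices, where $u=v$ is allowed. We say that a set $\Omega$ of positions is \emph{free} for a symmetric matrix $X$ if no nonzero symmetric matrix supported on $\Omega$ commutes with $X$. This expresses the injectivity of a linear map, so $\Omega$ is then free for all matrices near $X$. The next lemma is the standard argument behind the strong spectral property~\cite{SSP} and the Matrix Liberation Lemma~\cite{minors}. Testing one extra position at a time in a direct sum, as we do afterwards, follows the approach to liberation sets in~\cite{liberation}.

\begin{lemma}\label{lem:free}
Let $\Omega$ be free for $X$, and let $\omega\in\Omega$. There is a smooth curve $X(\eps)$ of symmetric matrices with spectrum $\sigma(X)$, defined for $\eps$ near $0$, such that $X(0)=X$ and $X(\eps)-X$ has entry $\eps$ at $\omega$ and entry $0$ at all other positions in $\Omega$.
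\end{lemma}

\begin{proof}
Map a skew-symmetric matrix $K$ to the entries of $e^KXe^{-K}$ in $\Omega$. The derivative at $0$ sends $K$ to the entries of $KX-XK$ in $\Omega$. If it were not onto, some nonzero symmetric $Y$ supported on $\Omega$ would satisfy $0=\tr(Y(KX-XK))=\tr(K(XY-YX))$ for all $K$. Since $XY-YX$ is skew-symmetric, this gives $XY=YX$, a contradiction. So the map is a submersion at $0$, and it has a smooth local right inverse.
\end{proof}

\begin{theorem}\label{thm:merge}
Let $X$ be a direct sum of pieces such that $q(X)\ge3$ and, on each side of $X$, all diagonal entries are distinct. Let $F$ be a set of indices that omits at least one index of each summand. Then arbitrarily close to $X$ there is a piece with the same sides, the same spectrum, and the same diagonal entries at the indices in $F$.
\end{theorem}

\begin{proof}
With one summand there is nothing to prove. Otherwise, as $q(X)\ge3$, we can choose two summands $X_1,X_2$ that are not a pair of similar $2\times2$ matrices. It suffices to prove the conclusion for $X_1\oplus X_2$. Indeed, replacing these two summands by a sufficiently close piece preserves the hypotheses, and we can use induction.

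Denote the sides and blocks of $X_1$ and $X_2$ by the corresponding subscripts. Let $\Omega$ consist of the off-diagonal positions within $U_1\cup U_2$, those within $V_1\cup V_2$, and the diagonal positions of $X_1\oplus X_2$ given by $F$. A \emph{cross position} is one that joins $U_1$ to $V_2$, or $U_2$ to $V_1$. We claim that $\Omega\cup\{uv\}$ is free for $X_1\oplus X_2$ whenever $uv$ is a cross position.

By symmetry, assume $u\in U_1$ and $v\in V_2$. Suppose that the symmetric matrix $\left(\begin{smallmatrix}Y_1&Z\\Z^T&Y_2\end{smallmatrix}\right)$ is supported on $\Omega\cup\{uv\}$ and commutes with $X_1\oplus X_2$. Then $Y_1$ commutes with $X_1$ and vanishes between $U_1$ and $V_1$. Its two diagonal blocks thus commute with $C_1$ and $A_1$, so $Y_1$ is diagonal. As $B_1$ is nowhere zero, $Y_1$ is scalar. It vanishes at an index outside $F$, so $Y_1=0$. Likewise $Y_2=0$.

The remaining block has the form
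\[Z=\begin{pmatrix}Z_U&\eta\,\mathbf e_u\mathbf e_v^T\\0&Z_V\end{pmatrix},\]
and $X_1Z=ZX_2$ reads
\begin{align}
C_1Z_U-Z_UC_2&=\eta\,\mathbf e_u\mathbf e_v^TB_2,& Z_VA_2-A_1Z_V&=\eta\,B_1\mathbf e_u\mathbf e_v^T,\label{eq:diagblocks}\\
B_1Z_U&=Z_VB_2,& B_1^TZ_V-Z_UB_2^T&=\eta\,(x_{vv}-x_{uu})\,\mathbf e_u\mathbf e_v^T.\label{eq:offblocks}
\end{align}
Since the diagonal entries on each side are distinct, \eqref{eq:diagblocks} shows that $Z_U$ vanishes outside row $u$, that $Z_V$ vanishes outside column $v$, and that
\[(Z_U)_{uu'}=\frac{\eta\,x_{vu'}}{x_{uu}-x_{u'u'}}\quad(u'\in U_2),\qquad (Z_V)_{v'v}=\frac{\eta\,x_{v'u}}{x_{vv}-x_{v'v'}}\quad(v'\in V_1).\]
If $\eta=0$, then $Z=0$, as required. Suppose $\eta\ne0$, so that all the displayed entries are nonzero. The $(v',u')$ entry of the first equation in~\eqref{eq:offblocks} gives
\[x_{uu}-x_{u'u'}=x_{vv}-x_{v'v'}\qquad\text{for all }u'\in U_2,\ v'\in V_1.\]
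By distinctness, $U_2=\{u'\}$ and $V_1=\{v'\}$ are singletons. If there were an index $u''\in U_1\setminus\{u\}$, the $(u'',v)$ entry of the second equation in~\eqref{eq:offblocks} would give $x_{v'u''}(Z_V)_{v'v}=0$, which is false. So $U_1=\{u\}$. Row $u$ of the same equation similarly gives $V_2=\{v\}$. Now $Z$ is an invertible triangular $2\times2$ matrix with $X_1Z=ZX_2$. This contradicts the choice of $X_1$ and $X_2$, and the claim follows.

All the sets $\Omega\cup\{uv\}$ remain free in a neighbourhood of $X_1\oplus X_2$. Apply Lemma~\ref{lem:free} to each of them in turn, with $\omega=uv$. Take each $\eps\ne0$ so small that we stay in this neighbourhood, nonzero entries stay nonzero, and distinct diagonal entries stay distinct. The entries in $\Omega$ never change, and at the end all cross positions can be taken to hold nonzero entries. The result is the required piece.
\end{proof}

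When all leaves of two stars are prescribed, their centers may happen to coincide. The following lemma deals with this.

\begin{lemma}\label{lem:equal}
Let $X$ be the direct sum of two stars, each with at least one leaf. Suppose that both centers equal $c$ and lie on side $U$, and that the leaves are all distinct and lie on side $V$. Then there is a piece with the same sides, spectrum and block $A$ as $X$, whose two diagonal entries on side $U$ are arbitrarily close to $c$.
\end{lemma}

\begin{proof}
Let $\omega$ be the off-diagonal position within $U$, and let $\Omega$ consist of $\omega$ and all positions within $V$. If a symmetric matrix $Y_U\oplus Y_V$ supported on $\Omega$ commutes with $X$, then $Y_V$ commutes with $A$, so it is diagonal. Also $BY_U=Y_VB$. Each row of $B$ has exactly one nonzero entry and $Y_U$ has zero diagonal, so $Y_U=0$ and $Y_V=0$. Thus $\Omega$ is free.

Along the curve of Lemma~\ref{lem:free} we have $A(\eps)=A$ and $C(\eps)=cI+\eps C'+O(\eps^2)$, where $C'$ has off-diagonal entry $1$. So $C'$ has distinct eigenvalues and is diagonalized by a nowhere zero orthogonal matrix $Q$. For small $\eps\ne0$, it follows that $C(\eps)$ has distinct eigenvalues, and that $Q(\eps)^TC(\eps)Q(\eps)$ is diagonal for suitable orthogonal matrices $Q(\eps)\to Q$. Now $B(\eps)Q(\eps)$ tends to $BQ$, which is nowhere zero. Conjugating $X(\eps)$ by $Q(\eps)\oplus I$ gives the piece.
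\end{proof}

Critical spectra require two further constructions.

\begin{lemma}\label{lem:four}
If $\alpha>\gamma>0$ and $\mu>0$, then there is a piece with spectrum $\{-\gamma,0,\mu,\alpha\}$ and with $C=A=\diag(0,c)$, where $c=(\alpha+\mu-\gamma)/2$.
\end{lemma}

\begin{proof}
Put $x_0=\mu\gamma/(2c)$, so that $0<x_0<\gamma$. Let $y_0=\sqrt{x_0(\alpha-x_0)}$, $z_0=\alpha-c-x_0$ and $B=\left(\begin{smallmatrix}x_0&y_0\\y_0&z_0\end{smallmatrix}\right)$. The matrix~\eqref{eq:block} is similar to $(C+B)\oplus(C-B)$. The first summand has trace $\alpha$ and determinant $0$, and the second has trace $\mu-\gamma$ and determinant $-2cx_0=-\mu\gamma$. So the spectrum is correct, and we are done if $z_0\ne0$.

Suppose $z_0=0$, so that $y_0^2=cx_0$. For a general $B=\left(\begin{smallmatrix}x&y\\y'&z\end{smallmatrix}\right)$, the characteristic polynomial is
\[\lambda^4-2c\lambda^3+(c^2-x^2-y^2-y'^2-z^2)\lambda^2+c(2x^2+y^2+y'^2)\lambda+(xz-yy')^2-c^2x^2.\]
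It is the same as before if
\[z=-\eps,\qquad x=\sqrt{x_0^2+\eps^2},\qquad y^2+y'^2=2y_0^2-2\eps^2,\qquad yy'=x(c-\eps).\]
For small $\eps>0$ we have $0<2x(c-\eps)=2y_0^2-2x_0\eps+O(\eps^2)<2y_0^2-2\eps^2$. Hence the last two equations have a solution in nonzero real numbers $y,y'$.
\end{proof}

\begin{lemma}\label{lem:typical}
Let $n',m'\ge0$, let $\sigma'$ be a multiset of $n'+m'$ elements of a finite set $L\subset\mathbb R$, and let $s(\lambda)$ be the multiplicity of $\lambda$ in $\sigma'$. There is a matrix~\eqref{eq:block} with spectrum $\sigma'$ in which $C$ and $A$ are diagonal of orders $n'$ and $m'$,
\[m_C(\lambda)=(s(\lambda)-m')_+\quad\text{and}\quad m_A(\lambda)=(s(\lambda)-n')_+\qquad(\lambda\in L),\]
and the eigenvalues of $C$ and of $A$ outside $L$ are simple.
\end{lemma}

\begin{proof}
We may assume $n',m'\ge1$. Let $D$ be diagonal with spectrum $\sigma'$. The symmetric matrices with this spectrum are the matrices $QDQ^T$ with $Q\in SO(n'+m')$. By interlacing, the block $A$ of such a matrix has characteristic polynomial
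\[g_Q(z)\prod_{\lambda\in L}(z-\lambda)^{(s(\lambda)-n')_+},\]
where $g_Q$ is monic and its coefficients are polynomials in $Q$. We need $g_Q$ to have simple roots outside $L$, and this is the nonvanishing of a polynomial in $Q$.

This polynomial is not identically zero on $SO(n'+m')$. To see this, take $\min\{s(\lambda),n'\}$ copies of each $\lambda$. There are at least $n'$ copies in all, so they can be distributed among $n'$ nonempty sets without repeated values. Take stars with these spectra, with centers on side $U$ and with distinct leaves outside $L$. Append the unused elements of $\sigma'$ to their direct sum as diagonal entries on side $V$. The resulting block $A$ is as required.

The same argument applies to $C$. As $SO(n'+m')$ is a connected real analytic manifold, some $Q$ meets both requirements. It remains to diagonalize the two blocks.
\end{proof}

\section{Spectra of joins}\label{sec:main}

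We now show that the necessary conditions for unions of paths are sufficient for all graphs.

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be any graphs, and let $\sigma$ be a multiset of $|G|+|H|$ real numbers with at least three distinct elements. If $\sigma$ fits both $G$ and $H$, and both $\sigma$ and $-\sigma$ are balanced, then $\sigma$ is realizable for $G\vee H$. The converse holds if $G$ and $H$ are unions of paths.
\end{theorem}

\begin{proof}
The converse follows from Propositions~\ref{prop:fits} and~\ref{prop:balanced}. For sufficiency we may assume $n\le m$. The hypotheses and the conclusion are unchanged when $\sigma$ is translated or negated.

\medskip\noindent\emph{Step 1: critical spectra satisfying {\rm(B2)}.}
Suppose that $\sigma$ is critical and satisfies (B2), with $\lambda_2=0$. Put $n'=n-k$, $m'=m-\ell$ and $z=s_2-k-\ell+2\ge0$. Consider sets $R,\Lambda_j$ showing that $\sigma$ fits $H$. Since $s_2-n>\ell'$, we have $2\in\Lambda_j$ for some $j$ with $|H_j|=1$. So $2\in R$ by (F2), and $s_2-n+2\le\ell$ by (F1). This says that $z\le n'$, and similarly $z\le m'$.

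Apply Lemma~\ref{lem:typical} to $\sigma'=\{0^{(z)},\lambda_3^{(s'_3)},\dots,\lambda_t^{(s'_t)}\}$ and $L=\{\lambda_1,\dots,\lambda_t\}$. The resulting matrix $X'$ has nonsingular diagonal blocks $C'$ and $A'$. By the packing conditions, we can partition $\sigma(A')$ into sets of sizes $|H_j|-1$ and $\sigma(C')$ into sets of sizes $|G_a|-1$, none with a repeated value. The matrix
\[X'\oplus\begin{pmatrix}0&\lambda_t\\\lambda_t&0\end{pmatrix}\oplus 0_{k+\ell-2}\]
has spectrum $\sigma$. Put one index of the second summand on each side. Put $k-1$ indices of the third summand on side $U$, and the other $\ell-1$ on side $V$. After adding $0$ to every part of both partitions, we can apply Lemma~\ref{lem:transfer}, because the entry $\lambda_t$ joins two zero diagonal entries.

From now on we may assume that each of $\sigma$ and $-\sigma$ satisfies (B1) if it is critical.

\medskip\noindent\emph{Step 2: reduction to a single piece.}
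Choose sets $R,\Lambda_j$ showing that $\sigma$ fits $H$, with $|R|$ as small as possible. Deleting an element from a set $\Lambda_j$ preserves (F2), and an index $i$ with $s_i\le n$ can be deleted from $R$ and all the $\Lambda_j$ at once. So $s_i>n$ for all $i\in R$, and we may assume that each $i$ lies in exactly $(s_i-n)_++2\cdot1_R(i)$ of the sets $\Lambda_j$. Here $1_R$ is the indicator function of $R$. Choose $R',\Lambda'_a$ for $G$ in the same way, and put
\[h_i=(s_i-n)_++1_R(i),\qquad h'_i=(s_i-m)_++1_{R'}(i),\qquad w_i=s_i-h_i-h'_i.\]
We call a piece a \emph{core} if it has spectrum $\{\lambda_1^{(w_1)},\dots,\lambda_t^{(w_t)}\}$, its side $U$ has $n-\sum_ih'_i$ indices, and:
\begin{itemize}
\item for $s_i>n$, the value $\lambda_i$ is a diagonal entry on side $V$ if and only if $i\in R$;
\item for $s_i>m$, the value $\lambda_i$ is a diagonal entry on side $U$ if and only if $i\in R'$.
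\end{itemize}

Suppose that a core exists. Form its direct sum with $h_i$ diagonal entries $\lambda_i$ on side $V$ and $h'_i$ such entries on side $U$, for every $i$. This matrix has spectrum $\sigma$ and sides of sizes $n$ and $m$. If $s_i>n$, then $\lambda_i$ occurs on side $V$ exactly $h_i+1_R(i)$ times, which is the number of sets $\Lambda_j$ containing $i$. The other diagonal entries on that side are distinct and belong to the core. We can therefore partition the diagonal entries on side $V$ into sets $\Delta_j$, where $\Delta_j$ consists of $\{\lambda_i:i\in\Lambda_j\}$ and $|H_j|-|\Lambda_j|$ of those other entries. By (F2), every $\Delta_j$ contains a value that occurs on side $V$ of the diagonal of the core. Form the sets $\Gamma_a$ likewise. The off-diagonal block of the core is nowhere zero, so Lemma~\ref{lem:transfer} shows that $\sigma$ is realizable. It remains to construct a core.

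\medskip\noindent\emph{Step 3: a core when $s_i<m$ for all $i$.}
Here $h'_i=0$ and $w_i=\min\{s_i,n\}-1_R(i)$. If $n=1$, take a star with spectrum $\{\lambda_i:i\notin R\}$ and center on side $U$. By (F3), and since $1,t\notin R$, we can include the numbers $\lambda_i$ with $i\in R$ among its leaves. Choosing the other leaves outside $\sigma$ gives a core.

Let $n\ge2$, so that $1\le w_i\le n$. For each $i$, the other multiplicities have sum at least $n+1$, and there are at least two of them. Therefore
\begin{equation}\label{eq:enough}
\sum_{i'\ne i}\min\{s_{i'},n\}\ge n+1 .
\end{equation}
We construct sets $S_1,\dots,S_n\subseteq[t]$, each of size at least two, such that every $i$ lies in exactly $w_i$ of them.

If $R=\emptyset$, then $\sum_iw_i\ge2n$. This is clear if all $s_i\le n$, and otherwise it follows from~\eqref{eq:enough}. List $w_1$ copies of $1$, then $w_2$ copies of $2$, and so on, and deal this list cyclically to $S_1,\dots,S_n$.

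If $R=\{i_1<\dots<i_r\}$ is nonempty, put $i_0=1$ and $i_{r+1}=t$, and start with
\[S_1=\{i_b:b\text{ even}\},\qquad S_2=\{i_b:b\text{ odd}\},\qquad S_3=\dots=S_n=R,\]
where $0\le b\le r+1$. Each $i\in R$ has now been used $n-1=w_i$ times. If $r\ge2$, all the sets already have at least two elements. If $r=1$, then $S_1=\{1,t\}$, and by~\eqref{eq:enough} at least $n-1$ copies of indices outside $R$ remain to be placed; give one to each of $S_2,\dots,S_n$. In both cases, put every remaining copy of an index in a set not yet containing that index. This is possible because $w_i\le n$.

For each $d\in[n]$, take a star with spectrum $\{\lambda_i:i\in S_d\}$ and center on side $U$, choosing its leaves as follows. Each $i_b\in R$ is missing from exactly one of $S_1$ and $S_2$, and that set contains $i_{b-1}$ and $i_{b+1}$. Make $\lambda_{i_b}$ a leaf of the corresponding star. The leaves so prescribed for one star lie in different gaps of its spectrum, so these choices are compatible.

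Choose all other leaves generically in the remaining gaps. Then they lie outside $\sigma$, and all leaves are distinct. The center of a star is a nonconstant affine function of each of its leaves. So the centers are distinct too, except possibly those of the first two stars when all their leaves are prescribed. If these two centers coincide, replace the two stars by a piece from Lemma~\ref{lem:equal}. The direct sum of our pieces has $t\ge3$ distinct eigenvalues, and Theorem~\ref{thm:merge} with $F=V$ gives a core.

\medskip\noindent\emph{Step 4: a core when $s_p\ge m$ for some $p$.}
Translate so that $\lambda_p=0$. Then $\sigma$ has $\rho=n+m-s_p\le n$ nonzero elements, counted with multiplicity. Since $t\ge3$, we have $s_i<n$ for $i\ne p$, so $R,R'\subseteq\{p\}$. The spectrum of a core must consist of the nonzero elements of $\sigma$ and $\rho-|R|-|R'|$ zeros, and its side $U$ must have $\rho-|R'|$ indices.

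For $\mu_-<0<\mu_+$ and small $\delta>0$, the star with spectrum $\{\mu_-,0,\mu_+\}$ and leaves $\mu_-+\delta$ and $\mu_+-\delta$ has center $0$. Suppose first that $\sigma$ has at least $|R|+|R'|$ elements of each sign. Using disjoint pairs of elements of $\sigma$, take one such star with center on side $V$ if $R\ne\emptyset$, and one with center on side $U$ if $R'\ne\emptyset$.

Suppose instead that there are too few elements of one sign. Since $R$ and $R'$ avoid $1$ and $t$, we must have $R=R'=\{p\}$. After negating if necessary, $\sigma$ has exactly one negative element. If $s_p\le n+\ell'$, we could have taken $R=\emptyset$, with $\Lambda_j=\{p\}$ for $s_p-n$ components having at least two vertices. Hence $s_p>n+\ell'$, and similarly $s_p>m+k'$. So $\sigma$ is critical, and (B1) gives $\lambda_t>-\lambda_1$. Also $\rho\ge3$, since otherwise $-\sigma$ would be critical and would violate (B1). In this case take the piece of Lemma~\ref{lem:four}, with $\gamma=-\lambda_1$, $\alpha=\lambda_t$, and $\mu$ a further positive element of $\sigma$.

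In either case, for each unused nonzero element $\mu$ of $\sigma$, add a $2\times2$ star with spectrum $\{0,\mu\}$ and diagonal $(\theta\mu,(1-\theta)\mu)$, where $0<\theta<1$. Using only $2\times 2$ stars would give $\rho$ zero eigenvalues and $\rho$ indices on each side. A $3\times3$ star replaces two of them, and saves one zero and one index on the side of its center. The $4\times4$ piece replaces three of them, and saves two zeros and one index on each side. So the direct sum has the spectrum and the sides required of a core, and it has $t\ge3$ distinct eigenvalues.

For generic values of the parameters $\delta$ and $\theta$, chosen separately for each star, the diagonal entries on each side are distinct. Zero is a diagonal entry on side $V$ exactly when $R\ne\emptyset$, and on side $U$ exactly when $R'\ne\emptyset$. Every summand has a nonzero diagonal entry. Theorem~\ref{thm:merge}, with $F$ the set of indices with zero diagonal entry, now gives a core.
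\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:two} together solve the inverse eigenvalue problem for the join of two unions of paths. They also show that every spectrum realizable for such a join stays realizable when the paths are replaced by any connected graphs of the same orders.

\section{Applications}\label{sec:appl}

\subsection{The minimum number of distinct eigenvalues}

Let $f_H(t)$ denote the left-hand side of~\eqref{eq:new}, and define
\[\tau(n,H)=\min\{t\ge3: f_H(t)\le(t-1)n\}.\]
The function $f_H$ is nonincreasing. Indeed, when $t$ grows by one, each component newly counted in the second term lowers the first term by one.

\begin{theorem}\label{thm:q}
If $G$ and $H$ are any graphs with $|G|\le|H|$, then
\[q(G\vee H)\le\tau(|G|,H).\]
If moreover $H$ is a union of paths, then $\max\{3,q(G\vee H)\}=\tau(|G|,H)$.
\end{theorem}

\begin{proof}
Let $t=\tau(n,H)$. For the upper bound we may assume $t<n+m$. If at most two components of $H$ have order at most $t$, let $R=\emptyset$ and choose $\Lambda_j\subseteq[t]$ of size $\min\{t,|H_j|-1\}$. Otherwise let $R=\{2\}$, and choose $\Lambda_j\subseteq[t]$ of size $\min\{t,|H_j|\}$ with $2\in\Lambda_j$. In both cases (F2) and (F3) hold, and $\sum_j|\Lambda_j|-2|R|=m-f_H(t)$. The numbers
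\[c_i=n+|\{j:i\in\Lambda_j\}|-2\cdot1_R(i)\]
satisfy $c_i\ge n$ and $\sum_ic_i=tn+m-f_H(t)\ge n+m$. It follows that $\sum_i\min\{c_i,m\}\ge n+m$, since if one term is truncated to $m$, any other term is at least $n$. So there are integers $s_i$ with $1\le s_i\le\min\{c_i,m\}$ and sum $n+m$.

Let $\sigma$ be any multiset with these ordered multiplicities. It fits $H$ by construction. As all $s_i\le m$, it fits $G$ with all sets empty, and neither $\sigma$ nor $-\sigma$ is critical. By Theorem~\ref{thm:main}, $q(G\vee H)\le t$.

Now let $H$ be a union of paths, and let $\sigma$ be a realizable multiset with $t=q(G\vee H)$ distinct elements. By Proposition~\ref{prop:fits}, $\sigma$ fits $H$. Summing (F1) over $i$ gives
\[m-(t-1)n\le\sum_j|\Lambda_j|-2|R|.\]
We always have $|\Lambda_j|\le\min\{t,|H_j|\}$. If $R=\emptyset$, then by (F2) this inequality is strict whenever $|H_j|\le t$. Whether or not $R$ is empty, the right-hand side is therefore at most $m-f_H(t)$. Thus $f_H(t)\le(t-1)n$. As $f_H$ is nonincreasing, $\tau(n,H)\le\max\{3,t\}$.
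\end{proof}

\begin{corollary}\label{cor:orders}
For all graphs $G$ and $H$,
\[q(G\vee H)\le\max\left\{3,\left\lceil\frac{|G|+|H|}{\min\{|G|,|H|\}+1}\right\rceil\right\}.\]
\end{corollary}

\begin{proof}
Assume $n\le m$ and let $t$ be the right-hand side, so that $m-t\le(t-1)n$. If all components of $H$ have order at most $t$, then $f_H(t)\le2\le(t-1)n$. Otherwise some component $H_j$ contributes $|H_j|-t$ to $f_H(t)$, and each of the others contributes at most its order. Hence $f_H(t)\le m-t\le(t-1)n$.
\end{proof}

The number $3$ cannot be omitted, since $q(K_{n,n+1})=3$ by~\cite[Corollary~6.5]{Ahmadi}. For disconnected $H$, Theorem~\ref{thm:q} can be much stronger than Corollary~\ref{cor:orders}.

\begin{example}
Let $n\le m$ and $t=\lceil(n+m)/(n+\ell)\rceil\ge3$. If all $\ell$ components of $H$ have more than $t$ vertices, then $f_H(t)=m-\ell t\le(t-1)n$, so $q(G\vee H)\le t$.

For an example with small components, let $|G|=2$, and let $H$ consist of three copies of $P_{10}$ and four isolated vertices. Then $f_H(6)=14>10$ and $f_H(7)=11\le12$. So $q(G\vee H)=7$, whereas Corollary~\ref{cor:orders} gives the bound $12$.
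\end{example}

\subsection{Connected graphs and paths}

In the setting of~\eqref{eq:old}, we obtain every spectrum that interlacing permits for $H=P_m$.

\begin{corollary}\label{cor:connected}
Let $H$ be connected and $n=|G|\le|H|=m$. If $n=m$, assume that $G$ has an edge. Then every multiset of $n+m$ real numbers with all multiplicities at most $n+1$ is realizable for $G\vee H$. If $H=P_m$, then no other multiset is realizable.
\end{corollary}

\begin{proof}
We have $m\ge2$, so $t\ge2$. The set $\Lambda_1=\{i:s_i=n+1\}$ has at most $(n+m)/(n+1)<m$ elements. The inequality $s_i>m$ can hold only if $n=m$, and then only for one index $i$. In that case put $\Lambda'_a=\{i\}$ for one component $G_a$ with at least two vertices. Let all other sets $\Lambda'_a$ be empty.

If $t\ge3$, these sets, with $R=R'=\emptyset$, show that $\sigma$ fits $G$ and $H$. As $\ell'=1$, neither $\sigma$ nor $-\sigma$ is critical, so Theorem~\ref{thm:main} applies. If $t=2$, then up to order $(s_1,s_2)$ is one of $(n,n)$, $(n+1,n-1)$, $(n+1,n)$ and $(n+1,n+1)$. In each case Proposition~\ref{prop:two} applies, with $|G_a|-|\Lambda'_a|$ copies of $\{a\}\times\{1\}$ for each $a$. The last assertion follows from interlacing.
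\end{proof}

Writing $n+m$ as a sum of $\lceil(n+m)/(n+1)\rceil$ positive integers, each at most $n+1$, recovers~\eqref{eq:old}.

\subsection{Complete bipartite graphs}

The graphs $K_{1,m}$ are covered by~\cite{JLS}. The following result settles the remaining complete bipartite graphs. In particular, it identifies every dependence on the eigenvalues of the kind first observed in~\cite{Ahn}.

\begin{corollary}\label{cor:bipartite}
Let $2\le n\le m$. Then $\sigma$ is realizable for $K_{n,m}$ if and only if the following hold:
\begin{enumerate}
\item $s_1\le n$ and $s_t\le n$;
\item if $s_1=1$ and $s_2>m$, then $\lambda_1+\lambda_t\ge2\lambda_2$, strictly unless $s_2=n+m-2$;
\item if $s_t=1$ and $s_{t-1}>m$, then $\lambda_1+\lambda_t\le2\lambda_{t-1}$, strictly unless $s_{t-1}=n+m-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $G$ and $H$ have no edges. If $t=1$, then $\sigma$ is not realizable and item~1 fails. If $t=2$, all sets $\Lambda'_a,\Lambda_j$ in Proposition~\ref{prop:two} must be empty, so its condition amounts to $s_1=s_2=n=m$. This is equivalent to item~1, and items~2 and~3 are then vacuous.

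Let $t\ge3$. By (F2), a nonempty $\Lambda_j$ must consist of a single element of $R$. So item~1 holds if $\sigma$ fits $H$. Conversely, assume item~1 and put $R=\{i:s_i>n\}$. If $R\ne\emptyset$, then
\[\sum_{i\in R}(s_i-n+2)\le(n+m-2)-(n-2)=m,\]
so there are enough vertices to satisfy (F1). Thus $\sigma$ fits $H$, and in the same way it fits $G$. Finally, $\sigma$ is critical exactly when $s_1=1$ and $s_2>m$. The inequality $s_2\ge k+\ell-2$ in (B2) means that $s_2=n+m-2$, in which case $t=3$, $s'_3=0$ and the packing conditions are trivial. So items~2 and~3 say that $\sigma$ and $-\sigma$ are balanced, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Limitations}\label{sec:lim}

Our conditions use only the orders of the components. They are best possible given that information, but graphs other than unions of paths may allow further spectra and a smaller value of $q$, as complete graphs do. Also, when $\tau(|G|,H)=3$, Theorem~\ref{thm:q} does not decide between the values $2$ and $3$. For two unions of paths this is decided by the finite combinatorial criterion in Proposition~\ref{prop:two}, which we have not reduced to an arithmetic formula. Some necessary and some sufficient arithmetic conditions are given in~\cite{LOSjoins}.

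\end{document}
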